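\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,top=3.2cm,bottom=3.2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pb}{\pi_{\operatorname{Br}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
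\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{question}{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[The Brauer map in every characteristic and dimension]{On the Brauer map of bielliptic surfaces and Bagnera--de Franchis varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Brauer group of a bielliptic surface, and its pullback to the covering abelian surface, by one formula valid for all types and in every characteristic. The loci where the pullback is not injective are described by modular curves and conductors, and the known criterion for complex surfaces of type 2 is corrected. We then determine the kernel of the pullback for every free cyclic quotient of an abelian variety, in any dimension and characteristic, and also its image when the degree is prime to the characteristic. The complex quotients of prime degree with vanishing pullback are classified.
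\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Brauer group $\Br(Y)=H^2_{\text{\'et}}(Y,\Gm)$ of a smooth projective variety is contravariant in $Y$. Following \cite{FTV}, we call the homomorphism $f_{\Br}$ attached to a morphism $f$ its \emph{Brauer map}. Beauville \cite{Be} determined the complex Enriques surfaces whose Brauer class dies on the K3 cover. Ferrari, Tirabassi and Vodrup \cite{FTV} took up the same problem for the canonical cover of a complex bielliptic surface $(A\times B)/G$. They proved that the Brauer map is injective if the elliptic curves $A$ and $B$ are not isogenous, and gave a separate criterion for each type of surface when they are. Their results are used in Reede's work on Azumaya algebras \cite{Ree}, and Beauville's question has recently been studied for Enriques manifolds \cite{FRTV}. We know of no earlier answer to the following.

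\begin{question}
How does the Brauer map of a bielliptic surface behave in positive characteristic? What happens for cyclic quotients of abelian varieties of higher dimension?
\end{question}

We work over an algebraically closed field $k$ of characteristic $p\geq0$. For a bielliptic surface $S=(A\times B)/G$ we have $G=\Z/n\Z\times H\subset A$. The first factor acts on $B$ through a group automorphism $\lambda$ of order $n$, and $H$ acts by translations, as a subgroup scheme of $F:=\Ker(1-\lambda)$. The seven types are listed in Table \ref{table}. The abelian surface $X=(A\times B)/H$ is a cyclic \'etale cover $\pi\colon X\to S$ of degree $n$. Let $E=A/G$, and let $\mu\subset E$ be the kernel of the isogeny dual to $A/H\to E$. If $p\nmid n$, then $\pi$ is the canonical cover and $\mu$ is the subgroup of $E\simeq\Pic^0(S)$ generated by $\omega_S$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
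\centering
\begin{tabular}{ccccc}
\hline
Type & $n$ & $H$ & $\Br(S)$ if $p\nmid n$ & $\Br(S)$ if $p\mid n$\\
\hline
1 & 2 & $0$ & $(\Z/2\Z)^2$ & $\Z/2\Z$ if $B$ is ordinary, $0$ if not\\
2 & 2 & $\mu_2$ & $\Z/2\Z$ & $0$\\
3 & 4 & $0$ & $\Z/2\Z$ & $0$\\
4 & 4 & $\mu_2$ & $0$ & does not occur\\
5 & 3 & $0$ & $\Z/3\Z$ & $0$\\
6 & 3 & $\mu_3$ & $0$ & does not occur\\
7 & 6 & $0$ & $0$ & $0$\\
\hline
\end{tabular}
\medskip
\caption{Bielliptic surfaces and their Brauer groups.}\label{table}
\end{table}

\begin{thm}\label{thm:A}
Let $S$ be a bielliptic surface in any characteristic.
\begin{enumerate}[label=(\alph*)]
\item There is an isomorphism $\Br(S)\simeq\Hom(\mu,F)/\Hom(\mu,H)$.
\item A class lies in the kernel of $\pb\colon\Br(S)\to\Br(X)$ if, and only if, it is represented by a homomorphism $\mu\to F$ which extends to a homomorphism $E\to B$.
\end{enumerate}
\end{thm}

So, for $p\nmid n$, the Brauer group is $F/H$, and the classes that die on $X$ are those of the points of $F$ which are images of $\omega_S$ under homomorphisms $\Pic^0(S)\to B$. In Section \ref{sec:canonical} we deduce the following picture for the surfaces with $\Br(S)\neq0$. Here $f_C$ is the conductor of $\End(C)$, when this ring is an imaginary quadratic order.
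\begin{itemize}[leftmargin=2.7cm]
\item[\bfseries Type 1:] For $p=0$ the non injective locus is the union of the images of the modular curves $Y_0(2N)$, one irreducible curve for each $N\geq1$. For odd $p$ one takes the Frobenius twists of the curves with $p\nmid N$. For $p=2$ injectivity fails exactly when there is a separable isogeny $E\to B$.
\item[\bfseries Type 2:] The same holds, for $p\neq2$, with $Y_0(4N)$. Over $\CC$ this corrects \cite[Theorem 5.21]{FTV}; see Example \ref{ex:type2}.
\item[\bfseries Types 3, 5:] If $\Hom(A,B)$ has rank 2, the Brauer map is injective exactly when $f_E=nf_A$.
\end{itemize}
For every type, the Brauer map vanishes if $A$ and $B$ are both supersingular.

Now let $X$ be an abelian variety of any dimension, with a free action of a cyclic group $\Sigma=\langle\sigma\rangle$ of order $n\geq 2$ and quotient $\pi\colon X\to Y$. This includes the Bagnera--de Franchis varieties of \cite{BCF}, and all varieties whose canonical bundle has order $n$ prime to $p$ and whose canonical cover is abelian. Write $\sigma(x)=\lambda x+\tau$, and let $A$ and $B$ be the images of $1+\lambda+\dots+\lambda^{n-1}$ and of $1-\lambda$. The origin can be chosen so that $\tau\in A$.

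\begin{thm}\label{thm:B}
In every dimension and characteristic the following hold.
\begin{enumerate}[label=(\alph*)]
\item The kernel of $\pb\colon\Br(Y)\to\Br(X)$ is the homology of the explicit complex \eqref{eq:complex}, which involves only $\NS(X)$ and two finite groups of torsion line bundles.
\item Suppose that $\dim A=1$ and $\langle\tau\rangle\cap B=0$. Then $\Ker\pb$ embeds in $H^1(\Sigma,\NS(X))$. In particular $\pb$ is injective if $X$ and $Y$ have the same Picard number.
\end{enumerate}
\end{thm}

The condition $\langle\tau\rangle\cap B=0$ is automatic when $n$ is prime. Both conditions in (b) hold for bielliptic surfaces, where equality of the Picard numbers means that $A$ and $B$ are not isogenous. Thus (b) extends \cite[Theorem 1.2]{FTV}. Example \ref{ex:sharp} shows that it fails if either condition, or the cyclicity of the group, is dropped.

The image of $\pb$ is computed in Theorem \ref{thm:image}. For complex quotients of prime degree we can list the cases in which it is zero. They are analogues of the surfaces of type 5.

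\begin{thm}\label{thm:C}
Let $k=\CC$, let $n=\ell$ be prime, and let $\dim Y\geq3$. Then $\Br(Y)\neq0$ and $\pb=0$ if, and only if, the following conditions are all satisfied:
\begin{enumerate}[label=(\roman*)]
\item $\ell\equiv3\pmod4$, $X=A\times B$, and $A$ is an elliptic curve with complex multiplication by an order of $\Q(\sqrt{-\ell})$;
\item for some primitive $\ell$-th root of unity $\zeta$, all eigenvalues of $\lambda$ on the tangent space $T_0B$ have the form $\zeta^a$ with $a$ a nonzero square modulo $\ell$;
\item $f_{A/\langle\tau\rangle}\neq\ell f_A$.
\end{enumerate}
In this case $\Br(Y)\simeq(\Z/\ell\Z)^r$, where $\dim Y=1+r(\ell-1)/2$.
\end{thm}

The proof of Theorem \ref{thm:A} does not use the norm map. We regard Brauer classes as torsors under the Jacobian of the Albanese fibration. The automorphism $\lambda$ belongs to a divisible group of automorphisms of this Jacobian, and this forces every torsor to come from the finite group scheme $F$. For Theorem \ref{thm:B} we start, as in \cite{FTV}, from Beauville's description of the kernel, and we compute norms by restricting to $A$.

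We do not treat quasi-bielliptic surfaces, which have no abelian \'etale cover. In the setting of Theorem \ref{thm:B} with $p\mid n$, we determine the whole kernel but only the prime-to-$p$ part of the image.

Section \ref{sec:background} collects the background. Section \ref{sec:group} computes the Brauer group of a bielliptic surface, and Section \ref{sec:covers} its pullback to any abelian or bielliptic cover. In Section \ref{sec:canonical} we finish the proof of Theorem \ref{thm:A} and describe the loci above. Section \ref{sec:higher} deals with higher dimensions.

\begin{notation}
Kernels of homomorphisms of group schemes, such as $C[m]$, are scheme theoretic, and cohomology of group schemes is fppf cohomology. The condition $p\nmid n$ includes $p=0$. The dual of an abelian variety $X$ is $\hat X$, and $\phi_c\colon X\to\hat X$ is the homomorphism $x\mapsto t_x^*L\otimes L^{-1}$ attached to the class $c\in\NS(X)$ of $L$. Elliptic curves are identified with their duals. Statements of \cite{FTV} are quoted from the arXiv version.
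\end{notation}

\section{Background and preliminary results}\label{sec:background}
\subsection{Bielliptic surfaces and their abelian covers}
A \emph{bielliptic surface} is a minimal surface of Kodaira dimension zero with $b_2=2$ whose Albanese map has smooth fibers. We use the classification of Bagnera--de Franchis in the form that is valid in all characteristics.

\begin{thm}[{Bombieri--Mumford \cite[Theorem 4 and p.~37]{BM}}]
Every bielliptic surface is a quotient $S=(A\times B)/G$, where $A$ and $B$ are elliptic curves and $G=\langle\tau\rangle\times H$ is a finite subgroup scheme of $A$, acting on $A$ by translations. The point $\tau$ has order $n$ and acts on $B$ by a group automorphism $\lambda$ of order $n$. The group $H$ acts on $B$ by translations, through an embedding $H\subset F=\Ker(1-\lambda)$. The possible pairs $(n,H)$ are those of Table \ref{table}.
\end{thm}

The group scheme $F$ is killed by $n$, and has order $4,3,2,1$ for $n=2,3,4,6$. The Albanese map is $S\to E=A/G$. Put $A'=A/H$, let $u\colon A'\to E$ be the quotient by $\tau$, and let $v\colon E\to A'$ be the dual isogeny. Then $X=S\times_EA'$, and
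\[
\mu=\Ker v=u(A'[n])\simeq\mu_n .
\]
The isogeny $v$ gives an exact sequence
\begin{equation}\label{eq:split}
0\longrightarrow\mu\longrightarrow E[n]\longrightarrow\Z/n\Z\longrightarrow0,
\end{equation}
which splits because a generator of $\Z/n\Z$ lifts to a $k$-point of $E[n]$.

If $p\nmid n$, then $\lambda$ acts on the differential of $B$ by a primitive $n$-th root of unity. So $\omega_S$ is the pullback of a generator of $\mu=\Ker u^*$, and $X$ is the canonical cover. If $n$ is a power of $p$, then $\omega_S$ is trivial and $X$ is the natural substitute for the canonical cover. For more on bielliptic surfaces in small characteristic see \cite{Kr}.

\subsection{Torsors over an elliptic curve}
Let $C$ be an elliptic curve and $Q$ a finite commutative group scheme killed by $m$. Pushing out the $C[m]$-torsor $m_C\colon C\to C$ gives an isomorphism
\[
\Hom(C[m],Q)\simeq H^1(C,Q);
\]
see \cite[Proposition III.4.16]{Mi} together with the Cartier duality of \cite[\S15]{Mu}.

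\begin{lemma}\label{lem:torsors}
Under this isomorphism:
\begin{enumerate}[label=(\roman*)]
\item translations of $C$ act trivially on $H^1(C,Q)$;
\item pullback along a homomorphism of elliptic curves $w\colon C_1\to C$ is $c\mapsto c\circ w$;
\item for an elliptic curve $B$, an element of $\Hom(C[m],B[m])$ has trivial image in $H^1(C,B)$ if, and only if, it extends to a homomorphism $C\to B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translations lift along $m_C$, and $m_C\circ w=w\circ m_{C_1}$. This gives (i) and (ii). By the sequence $0\to B[m]\to B\to B\to0$, the kernel of $H^1(C,B[m])\to H^1(C,B)$ consists of the pullbacks of the torsor $m_B$ along morphisms $C\to B$. Such a morphism is a homomorphism $\psi$ followed by a translation, so the pullback is $\psi|_{C[m]}$ by (i) and (ii).
\end{proof}

\subsection{Brauer groups and Brauer maps}
We will use two known descriptions, and recall why they hold in every characteristic.

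\begin{prop}[Artin--Grothendieck]\label{prop:AG}
Let $g\colon Z\to C$ be a smooth projective fibration in curves of genus one over a smooth projective curve, and let $J=\Pic^0_{Z/C}$. Then
\[
\Br(Z)\simeq H^1(C,J)/\langle[Z]\rangle,
\]
where $[Z]$ is the class of the $J$-torsor $Z$. For a morphism of such fibrations, the Brauer map is induced by the pullback of line bundles.
\end{prop}
\begin{proof}
We have $R^2g_*\Gm=0$ in the \'etale topology \cite[Corollaire 3.2]{Gr}, and $H^i(C,\Gm)=0$ for $i\geq2$. The Leray spectral sequence therefore gives a functorial isomorphism $\Br(Z)\simeq H^1(C,\Pic_{Z/C})$. Now use $0\to J\to\Pic_{Z/C}\to\Z\to0$. We have $H^1(C,\Z)=0$, and the coboundary of $1$ is $\Pic^1_{Z/C}\simeq Z$.
\end{proof}

\begin{prop}[{Beauville \cite[Proposition 4.1]{Be}}]\label{prop:Be}
Let $\pi\colon X\to Y$ be a cyclic \'etale cover of smooth projective varieties with group $\langle\sigma\rangle$, and let $\Nm\colon\Pic(X)\to\Pic(Y)$ be the norm. Then $\Ker\pb\simeq\Ker\Nm/(\sigma^*-1)\Pic(X)$.
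\end{prop}
\begin{proof}
Let $\mathcal Q$ be the image of the middle arrow in the exact sequence of \'etale sheaves
\[
1\longrightarrow\Gm\longrightarrow\pi_*\Gm\xrightarrow{\sigma^*-1}\pi_*\Gm\xrightarrow{\ \Nm\ }\Gm\longrightarrow1 .
\]
Then $\Ker\pb$ is the cokernel of $\Pic(X)\to H^1(Y,\mathcal Q)$. Since $k^*$ is divisible, $H^1(Y,\mathcal Q)$ is the kernel of the norm on $\Pic(X)$.
\end{proof}

\section{The Brauer group of a bielliptic surface}\label{sec:group}
In this section we prove Theorem \ref{thm:A}(a). Translations act trivially on $\Pic^0_B=B$, so the Jacobian of $S\to E$ is
\[
J=(A'\times B)/\langle(x,y)\mapsto(x+\tau,\lambda y)\rangle .
\]
The automorphism $\lambda$ acts on the $E$-group scheme $J$ through the second coordinate, and we have an exact sequence
\begin{equation}\label{eq:FJ}
0\longrightarrow F\times E\longrightarrow J\xrightarrow{1-\lambda}J\longrightarrow0 .
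\end{equation}
We compute $H^1(E,J)$ in two lemmas, and locate the class $[S]$ in a third.

\begin{lemma}\label{lem:killed}
The group $H^1(E,J)$ is killed by $1-\lambda$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:AG} this is the Brauer group of the smooth surface $J$, so it is a torsion group. Hence it is the union of the images of the groups $H^1(E,J[m])$, and it suffices to show that $\lambda$ acts trivially on these.

We first check that they are finite. The Hochschild--Serre sequence of $u$ gives
\[
0\longrightarrow H^1(\Z/n\Z,B[m](k))\longrightarrow H^1(E,J[m])\longrightarrow H^1(A',B[m])^{\Z/n\Z}.
\]
The first group is finite. By Lemma \ref{lem:torsors}(i), $\Z/n\Z$ acts on $H^1(A',B[m])=\Hom(A'[m],B[m])$ only through $\lambda$, so the last group is $\Hom(A'[m],F)$. If $p\nmid n$, this is finite because $F$ is \'etale. If $p\mid n$, then $A'$ has a point of order $p$ and is ordinary. So $A'[m]$ is the product of a constant group and a diagonalizable group, and $\Hom(A'[m],F)$ is again finite.

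A point $a\in A'(k)$ acts on $J$ by $[x,y]\mapsto[x+a,y]$. This covers the translation by $u(a)$ on $E$ and respects the group law. We obtain an action of the divisible group $A'(k)$ on the finite group $H^1(E,J[m])$, and such an action is trivial. But $a=-\tau$ acts as the identity on $E$, and on $J$ as $[x,y]\mapsto[x-\tau,y]=[x,\lambda y]$.
\end{proof}

\begin{lemma}\label{lem:H1}
The map $\Hom(E[n],F)=H^1(E,F)\to H^1(E,J)$ is surjective, and its kernel consists of the homomorphisms that vanish on $\mu$. Hence $H^1(E,J)\simeq\Hom(\mu,F)$.
\end{lemma}
\begin{proof}
Surjectivity follows from \eqref{eq:FJ} and Lemma \ref{lem:killed}. A section of $J$ is a morphism $s\colon A'\to B$ with $s(x+\tau)=\lambda s(x)$. Its linear part is killed by the isogeny $1-\lambda$, so $s$ is constant and $J(E)=F(k)$. As $1-\lambda$ kills this group, the coboundary $F(k)\to H^1(E,F)$ of \eqref{eq:FJ} is injective. Its image is the kernel we are looking for.

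This image is contained in the kernel of $u^*\colon H^1(E,F)\to H^1(A',F)$, because over $A'$ a constant section of $u^*J=A'\times B$ is divisible by $1-\lambda$. By Lemma \ref{lem:torsors}(ii), $\Ker u^*$ consists of the homomorphisms vanishing on $u(A'[n])=\mu$. By \eqref{eq:split} there are $|F(k)|$ of them, so the inclusion is an equality. The last assertion follows because \eqref{eq:split} splits.
\end{proof}

\begin{lemma}\label{lem:class}
The class $[S]\in\Hom(\mu,F)$ generates the subgroup $\Hom(\mu,H)$.
\end{lemma}
\begin{proof}
Since $n$ kills $G$, multiplication by $n$ on $E$ factors as $E\xrightarrow{\tilde v}A\to E$. Thus the $G$-torsor $A\to E$ has class $\tilde v\colon E[n]\to G$. The composite of $\tilde v$ with $A\to A'$ is $v$, so $\mu=\tilde v^{-1}(H)$ and $\tilde v(\mu)=H$.

The subscheme $(A\times F)/G\subset S$ is an $F$-torsor over $E$ which induces the $J$-torsor $S$. As $\tau$ acts trivially on $F$, its class is, up to sign, the composite $E[n]\to G\to H\subset F$, where the second map is the projection. The restriction to $\mu$ is an epimorphism $\mu_n\to H\simeq\mu_d$, with $d=|H|$. Such an epimorphism generates $\Hom(\mu_n,\mu_d)\simeq\Z/d\Z$.
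\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(a) and of Table \ref{table}]
The isomorphism follows from Proposition \ref{prop:AG} and Lemmas \ref{lem:H1} and \ref{lem:class}. If $p\nmid n$ it gives $\Br(S)\simeq F/H$, and for $n=6$ we have $F=0$. There remains the case in which $n$ is a power of $p$. If $B$ is supersingular, as it is for types 3 and 5, then $\Hom(\mu_n,B)=0$. Otherwise $n=2$ and $F\simeq\mu_2\times\Z/2\Z$, so $\Hom(\mu,F)\simeq\Z/2\Z$. For type 2 this group equals $\Hom(\mu,H)$.
\end{proof}

\section{The Brauer map to an abelian or bielliptic cover}\label{sec:covers}
Let $f\colon Z\to S$ be a surjective morphism from an abelian or bielliptic surface, for instance a connected finite \'etale cover. For a suitable choice of origins, $Z\to E$ is the composite of a smooth genus one fibration $Z\to E_1$ and an isogeny $w\colon E_1\to E$. Indeed, we take the Albanese map if $Z$ is bielliptic, and the quotient by the reduced identity component of $\Ker(Z\to E)$ if $Z$ is abelian.

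Let $J_1$ be the Jacobian of $Z\to E_1$ and $B_1$ its fiber over the origin. Then $J_1$ contains the constant group scheme with fiber $F_1$, where $F_1$ is the analogue of $F$ if $Z$ is bielliptic, and $F_1=B_1$ if $Z$ is abelian. Pulling back line bundles between the fibers over the origins gives an isogeny $\gamma\colon B\to B_1$.

\begin{prop}\label{prop:covers}
We have $\gamma(F)\subset F_1$. The map $H^1(E,J)\to H^1(E_1,J_1)$ inducing $f_{\Br}$ sends the class of $c\in\Hom(E[n],F)$ to the class of $\gamma\circ c\circ w\in\Hom(E_1[n],F_1[n])$.
\end{prop}
\begin{proof}
Consider $f^*\colon w^*J\to J_1$ on a connected \'etale Galois cover of $E_1$ over which both abelian schemes are constant. By rigidity it is there the constant homomorphism $\gamma$, and $\gamma$ commutes with the Galois group. This group acts trivially on $F$, and its fixed subscheme in $B_1$ is $F_1$. So $f^*$ restricts to the constant homomorphism $\gamma\colon F\to F_1$, and we conclude by Lemma \ref{lem:torsors}(ii).
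\end{proof}

\begin{ex}\label{ex:covers}
The first two cases recover \cite[Theorem 1.1]{FTV}, now for all $p\neq2$. In both of them $Z$ is of type 1, $\gamma$ is the identity, and the analogue $\mu_Z\subset E_1$ of $\mu$ is the image of $A[2]$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $S$ be of type 2 and $Z=(A\times B)/\langle\tau\rangle$. Since $G=A[2]$, we have $w(\mu_Z)=0$, so $f_{\Br}=0$.
\item Let $S$ be of type 3 and $Z=(A\times B)/\langle2\tau\rangle$. As $2$ kills $F$, the nonzero class is given by some $c\in\Hom(E[2],F)$ which does not vanish on $2\mu$. Since $w(\mu_Z)=u(A[2])=2\mu$, the map $f_{\Br}$ is injective.
\item For any $S$, let $Z\to S$ be the base change of $n_E\colon E\to E$. Then $w$ kills $E_1[n]$, so $f_{\Br}=0$.
\end{enumerate}
\end{ex}

\section{The Brauer map to the canonical cover}\label{sec:canonical}
We return to $\pi\colon X\to S$, and set
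\[
M:=\{\varphi|_\mu\ :\ \varphi\in\Hom(E,B)\}\subset\Hom(\mu,B).
\]

\subsection{The kernel}
\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
By Proposition \ref{prop:covers}, $\pb$ is induced by the map
\[
u^*\colon\Hom(\mu,F)=H^1(E,J)\longrightarrow H^1(A',B)
\]
which sends $b$ to the class of $b\circ u\colon A'[n]\to B[n]$. By Lemma \ref{lem:torsors}(iii), this class vanishes exactly when $b\circ u$ extends to a homomorphism $\psi\colon A'\to B$. Such a $\psi$ kills $\Ker u$, so $\psi=\varphi\circ u$ with $\varphi|_\mu=b$. Conversely, if $\varphi$ extends $b$, then $\varphi\circ u$ extends $b\circ u$. Thus $\Ker u^*=M\cap\Hom(\mu,F)$. Finally $u^*[S]=[X]$, so $u^*b$ is a multiple of $[X]$ if, and only if, $b\in\langle[S]\rangle+\Ker u^*$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $S$ be of type 1, 2, 3 or 5.
\begin{enumerate}[label=(\alph*)]
\item The map $\pb$ is injective if, and only if, $\varphi(\mu)\subset H$ for every $\varphi\in\Hom(E,B)$.
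\item If $p=2$ and $S$ is of type 1, then $\pb$ fails to be injective if, and only if, there is a separable isogeny $E\to B$.
\item If $A$ and $B$ are supersingular, then $\pb=0$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) If $n=2$, then $M\subset\Hom(\mu,F)$ because $F=B[2]$, and the claim is immediate. For types 3 and 5 we have $H=0$, and $\Ker\pb$ is the kernel of $1-\lambda$ on $M$. This operator is nilpotent, since $n$ divides a power of $1-\lambda$. So its kernel vanishes exactly when $M=0$.

(b) Here $\mu\simeq\mu_2$ is the kernel of the Frobenius of $E$, so $\varphi(\mu)\neq0$ means that $\varphi$ is a separable isogeny.

(c) We have $p\nmid n$, as $A$ has a point of order $n$. The injection $\Hom(E,B)/n\to\Hom(E[n],B[n])$ is a map between groups of order $n^4$, hence bijective. By \eqref{eq:split} we get $M=\Hom(\mu,B)$.
\end{proof}

\begin{ex}\label{ex:type2}
Let $S$ be of type 2 with $p\neq2$, and let $\theta_1\in A$ and $\theta_2\in B$ generate the two copies of $H$. The map $\tilde v\colon E\to A$ in the proof of Lemma \ref{lem:class} is an isomorphism carrying $\mu$ to $\langle\theta_1\rangle$. Hence
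\[
\pb=0\iff\varphi(\theta_1)\notin\{0,\theta_2\}\ \text{ for some }\varphi\in\Hom(A,B).
\]
If $A=B$ and $\End(A)=\Z$, the Brauer map is therefore injective for $\theta_1=\theta_2$ and zero otherwise. According to \cite[Theorem 5.21 and Example 5.25(a)]{FTV} it would be zero in both cases. The proof given there assumes that, if the Poincar\'e class $\mathcal P$ does not descend to $X$, then $2\mathcal P$ does not come from $(1-\sigma^*)\NS(X)$. However, for $\theta_1=\theta_2$ the diagonal $\Delta\subset A\times A$ descends to $X$, and $(1-\sigma^*)\Delta=2\mathcal P$.
\end{ex}

\subsection{Surfaces of types 1 and 2: modular curves}
Assume $p\neq2$, and let $d=|H|\in\{1,2\}$ be the type of $S$. The data $(E,\mu)$ and $B$ determine $J$, and by Lemma \ref{lem:class} the subgroup $H\subset B$ determines $[S]$. Conversely, these data are recovered from $\omega_S$ and the Albanese fibration, and all of them occur. So the surfaces of type $d$ are parametrized by the points $((E,\mu),(B,H))$ of
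\[
\mathcal M_d=Y_0(2)\times Y_0(d).
\]
Let $p\nmid N$. A cyclic isogeny of degree $2dN$ factors uniquely as
\begin{equation}\label{eq:chain}
A'\xrightarrow{\ u\ }E\xrightarrow{\ \varphi\ }B\longrightarrow B/H,
\end{equation}
with degrees $2$, $N$ and $d$. Taking $\mu=u(A'[2])$ we get a finite morphism $Y_0(2dN)\to\mathcal M_d$. Its image $Z_N$ is an irreducible curve, because $Y_0(m)$ is irreducible for $p\nmid m$ \cite{Ig}. If $p>0$, let $\Phi$ be the homeomorphism of $\mathcal M_d$ which replaces $(B,H)$ by its Frobenius twist.

\begin{thm}\label{thm:loci}
If $p=0$, the locus in $\mathcal M_d$ where $\pb$ is not injective is the union of the curves $Z_N$ with $N\geq1$. If $p$ is odd, it is the union of the curves $\Phi^e(Z_N)$ with $p\nmid N$ and $e\in\Z$. In both cases these curves are pairwise distinct.
\end{thm}
\begin{proof}
By Corollary \ref{cor:criterion}, injectivity fails exactly when some $\varphi\colon E\to B$ satisfies $\varphi(\mu)\not\subset H$. Such a $\varphi$ is not divisible by $2$, and dividing it by an odd integer preserves the condition. So we may assume that $\varphi$ is not divisible by any integer greater than 1.

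Suppose that $p\nmid N=\deg\varphi$. The composite \eqref{eq:chain} is cyclic exactly when it does not kill $A'[\ell]$ for any prime $\ell$. For odd $\ell$ this says that $\ell$ does not divide $\varphi$. For $\ell=2$ it says that $\varphi(\mu)\not\subset H$. So the surfaces admitting such a $\varphi$ of degree $N$ are the points of $Z_N$.

If $p>0$, any isogeny is an isogeny of degree prime to $p$ followed by isogenies of degree $p$. Up to isomorphism each of the latter is a Frobenius or a Verschiebung. These are bijective on 2-torsion and match a subgroup of order $d$ with its Frobenius twist. So the locus is the union of the $\Phi^e(Z_N)$.

For the last assertion enlarge $k$ and take a point of $\Phi^e(Z_N)$, with $e=0$ if $p=0$, at which $j(E)$ is transcendental over the prime field. Then $\Hom(E,B)\simeq\Z$. A generator is the composite of a cyclic isogeny of degree $N$ with $e$ Frobenius maps if $e\geq0$, and with $-e$ Verschiebung maps if $e<0$. Its degree and its inseparable degree determine $N$ and $e$.
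\end{proof}

\subsection{Surfaces of types 1, 3 and 5: conductors}
For types 3 and 5 the group $\Hom(A,B)$ has rank 0, 2 or 4, and only rank 2 is left to discuss. For type 1 and $p\neq2$, the Brauer map can vanish only if the rank is 2 or 4. The following statement covers both situations. The volume computation in its proof is a local form of the known formula for the discriminant of $\Hom(A,B)$; see \cite{Ka}.

\begin{thm}\label{thm:conductor}
Let $S$ be of type 1, 3 or 5, with $p\nmid n$ and $\Hom(A,B)$ of rank 2. Then
\[
|M|=n\cdot\frac{\lcm(f_A,f_B)}{\lcm(f_E,f_B)} .
\]
For type 1 this is the order of $\Ker\pb$. For types 3 and 5, $\pb$ is injective if $f_E=nf_A$, and zero otherwise.
\end{thm}
\begin{proof}
Here $A'=A$, and $n$ is a power of a prime $\ell\neq p$. A homomorphism kills $\mu$ exactly when it factors through $v$. So $|M|$ is the index of $\Hom(A,B)\circ v$ in $\Hom(E,B)$, and it is a power of $\ell$.

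Let $K_\ell=\End(B)\otimes\Q_\ell$. Using $v$ and an isogeny $A\to B$, identify the rational Tate modules of the three curves with $K_\ell$. Then $T_\ell E$ has index $n$ in $T_\ell A$. A homomorphism that kills the $\ell$-torsion is divisible by $\ell$, so for $C=A,E$ we have
\[
\Hom(C,B)\otimes\Z_\ell=(T_\ell B:T_\ell C):=\{x\in K_\ell\ :\ xT_\ell C\subset T_\ell B\}.
\]
For the same reason, the multiplier ring of $T_\ell C$ is the order $R_c=\Z_\ell+cR_1$, where $R_1$ is the maximal order and $c$ is the $\ell$-part of $f_C$. Similarly $T_\ell B$ has multiplier ring $R_b$, with $b$ the $\ell$-part of $f_B$. A lattice in a quadratic \'etale $\Q_\ell$-algebra is free of rank one over its multiplier ring.

Normalize the Haar measure so that $\vol(R_c)=1/c$. The lattice $(R_b:R_c)$ equals $R_b$ if $b\mid c$, and $(b/c)R_c$ if $c\mid b$. In both cases we obtain, after rescaling the two lattices,
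\[
\vol(T_\ell B:T_\ell C)=\frac{\vol(T_\ell B)}{\vol(T_\ell C)\cdot\max(b,c)} .
\]
Dividing the value for $C=E$ by the value for $C=A$ gives the formula, since $f_A$ and $f_E$ agree away from $\ell$. For type 1 we have $\Ker\pb=M$. For types 3 and 5 we have $f_B=1$ and $\Br(S)$ has prime order, so we conclude by Corollary \ref{cor:criterion}(a).
\end{proof}

\begin{ex}
Let $S$ be of type 1 with $A=\CC/\Z[2i]$ and $\tau=i$, so that $E=\CC/\Z[i]$, and let $B$ be isogenous to $A$. The Brauer map is zero if $f_B$ is odd, and has a kernel of order 2 if $f_B$ is even. The case $B=E$ is \cite[Example 5.11(b)]{FTV}.
\end{ex}

\section{The Brauer map in higher dimension}\label{sec:higher}
Let $X$, $\Sigma$, $Y$, $\lambda$, $A$ and $B$ be as in Theorem \ref{thm:B}. Then $\lambda$ is the identity on $A$. Since $1+\lambda+\dots+\lambda^{n-1}\equiv n$ modulo $1-\lambda$, we have $X=A+B$, and $1-\lambda$ is an isogeny of $X/A$. Moving the origin changes $\tau$ by an arbitrary element of $B$, so we assume that $\tau\in A$. Then $\sigma^j(x)=\lambda^jx+j\tau$, and $\tau$ has order $n$ because the action is free. For the same reason $\tau\notin B$.

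The Albanese variety of $Y$ is the quotient of $X/B$ by $\tau$ (compare \cite{BCF,BDN}). Thus $\dim A$ is the irregularity of $Y$, and the condition $\langle\tau\rangle\cap B=0$ means that $\pi$ is pulled back from the Albanese variety.

\subsection{The kernel}
Write $\sN=\sum_{j=0}^{n-1}(\sigma^j)^*$, acting on $\Pic(X)$ and on $\NS(X)$. We set
\begin{align*}
\NS(X)^-&:=\{c\in\NS(X)\ :\ \sN c=0\},\\
P&:=\Ker(\Pic^0(X)\to\Pic^0(A))=\Pic^0(X/A),\\
\tau^\perp&:=\{\alpha\in\hat A[n](k)\ :\ e_n(\tau,\alpha)=1\},
\end{align*}
where $e_n$ is the Weil pairing. As $\sigma^*-1$ is an isogeny of $P$, we have $P=(\sigma^*-1)P$ and $\sN P=0$, and the group of invariants $P^\Sigma$ is finite. Recall also that $\Pic^0(X)\to\Pic^0(A)$ is surjective.

If $c\in\NS(X)^-$, then $n\,c|_A=(\sN c)|_A=0$, so $c|_A=0$. Hence $c$ is the class of a line bundle $L_c$ which is trivial on $A$. Similarly, every $\alpha\in\tau^\perp$ extends to some $\tilde\alpha\in\Pic^0(X)$. Both $L_c$ and $\tilde\alpha$ are unique up to $P$. So
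\[
\delta(c):=\sN L_c,\qquad\nu(\alpha):=\sN\tilde\alpha
\]
define homomorphisms to $P^\Sigma$. The following is the precise form of Theorem \ref{thm:B}(a).

\begin{thm}\label{thm:kernel}
The sequence
\begin{equation}\label{eq:complex}
\NS(X)\xrightarrow{\ \partial\ }\NS(X)^-\oplus\tau^\perp\xrightarrow{\ \delta+\nu\ }P^\Sigma,
\qquad\partial(c)=(\lambda^*c-c,\ \phi_c(\tau)|_A),
\end{equation}
is a complex, and $\Ker\pb\simeq\Ker(\delta+\nu)/\operatorname{Im}\partial$.
\end{thm}

The main point is the following description of the kernel of the norm.

\begin{lemma}\label{lem:norm}
A line bundle $L$ on $X$ has trivial norm if, and only if, $\sN L$ is trivial and $L|_A\in\tau^\perp$.
\end{lemma}
\begin{proof}
Let $h\colon A\to A_1=A/\langle\tau\rangle$ be the quotient map. It is the base change of $\pi$ along $A_1\subset Y$. A line bundle on $Y$ with trivial pullback to $X$ is defined by a character of $\Sigma$. Its restriction to $A_1$ is defined by the same character on the connected cover $h$, so it is trivial only if the character is. Thus a line bundle on $Y$ is trivial exactly when it is trivial on $X$ and on $A_1$. Now $\pi^*\Nm(L)=\sN L$ and $\Nm(L)|_{A_1}=\Nm_h(L|_A)$. If $\sN L$ is trivial, we saw that $L|_A\in\Pic^0(A)$.

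It remains to show that the kernel of $\Nm_h$ on $\Pic^0(A)$ is $\tau^\perp$. Since $h^*$ is surjective on $\Pic^0$ and $\Nm_h\circ h^*=n$, this kernel is $h^*(\hat A_1[n](k))$. The map $h^*\colon\hat A_1[n]\to\hat A[n]$ is Cartier dual to $h\colon A[n]\to A_1[n]$, so its image is the annihilator of $\Ker h=\langle\tau\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Consider the line bundles $L$ whose class $[L]$ lies in $\NS(X)^-$. The map $L\mapsto([L],L|_A)$ sends them onto $\NS(X)^-\oplus\Pic^0(A)$, with kernel $P$. If $L$ maps to $(c,\alpha)$ with $\alpha\in\tau^\perp$, then $\sN L=\delta(c)+\nu(\alpha)$. So Lemma \ref{lem:norm} gives
\[
\Ker\Nm/P\simeq\Ker(\delta+\nu).
\]
For any $L\in\Pic(X)$, the bundle $(\sigma^*-1)L$ has trivial norm and maps to $\partial[L]$, because $\sigma$ acts on $A$ as the translation by $\tau$. Since $P\subset(\sigma^*-1)\Pic(X)$, Proposition \ref{prop:Be} completes the proof.
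\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
The first projection induces a map
\[
\Ker\pb\longrightarrow\NS(X)^-/(\lambda^*-1)\NS(X)=H^1(\Sigma,\NS(X)).
\]
An element of its kernel is represented by a pair $(0,\alpha)$ with $\nu(\alpha)=0$. Let $g\colon X\to A'=X/B$ be the quotient map, and write $\alpha=(g^*\beta)|_A$ with $\beta\in\Pic^0(A')$. The bundle $g^*\beta$ is $\sigma$-invariant, so $\nu(\alpha)=g^*\beta^{\otimes n}$. As $g^*$ is injective, $\beta$ is $n$-torsion, and $e_n(g(\tau),\beta)=e_n(\tau,\alpha)=1$.

By assumption $A'$ is an elliptic curve and $g(\tau)$ has order $n$. The annihilator of $g(\tau)$ is then a group scheme of order $n$. It contains the point $\phi_{[0]}(g(\tau))$ of order $n$, so it is generated by this point. It follows that $(0,\alpha)$ is a multiple of $\partial(g^*[0])$, and the map above is injective.

If the Picard numbers agree, $\Sigma$ acts trivially on the lattice $\NS(X)$, so $H^1(\Sigma,\NS(X))=0$.
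\end{proof}

\begin{cor}\label{cor:product}
If $X=A\times B$, then
\[
\Ker\pb\simeq\frac{\tau^\perp}{\{\phi_c(\tau):c\in\NS(A)\}}\oplus
\Ker\left(\frac{\Hom(A,\hat B)}{(1-\hat\lambda)\Hom(A,\hat B)}\oplus H^1(\Sigma,\NS(B))\xrightarrow{\delta}\hat B(k)^\Sigma\right).
\]
For $\varphi\in\Hom(A,\hat B)$ we have $\delta(\varphi)=\sum_{j=0}^{n-1}j\hat\lambda^j\varphi(\tau)$. If $n$ is odd, $\delta$ vanishes on $H^1(\Sigma,\NS(B))$.
\end{cor}
\begin{proof}
We have $P=\hat B(k)$, and $\nu=0$ because $\tilde\alpha$ can be taken to be a pullback from $A$. Under $\NS(X)=\NS(A)\oplus\Hom(A,\hat B)\oplus\NS(B)$, the complex $\NS(A)\to\tau^\perp$ is a direct summand of \eqref{eq:complex}. The complementary summand gives the second term.

The bundle $L_\varphi$ can be chosen so that its restriction to $\{x\}\times B$ is $\varphi(x)$. Then $(\sigma^j)^*L_\varphi$ restricts to $\hat\lambda^j\varphi(j\tau)$ on $\{0\}\times B$, which gives $\delta(\varphi)$. For $c\in\NS(B)$ with $\sN c=0$ we can choose $L_c$ symmetric. Then $\delta(c)$ is a symmetric element of $\Pic^0(B)$, so it is killed by $2$. It is also killed by $n$, as is all of $P^\Sigma$.
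\end{proof}

For surfaces of types 1, 3 and 5 this gives back the criteria of \cite[Theorems 5.8, 5.14 and 5.19]{FTV}. We now show that the hypotheses of Theorem \ref{thm:B}(b) are needed.

\begin{ex}\label{ex:sharp}
Let $k=\CC$. In (a), (b) and (c) the Picard numbers of $X$ and $Y$ agree.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $X=A\times B$, where $B$ is an elliptic curve and $A$ has dimension $q\geq2$ and Picard number 1. Then $|\tau^\perp|=n^{2q-1}$, so $\Ker\pb$ has order at least $n^{2q-2}$.
\item Let $A,C_1,C_2$ be pairwise non isogenous elliptic curves with $C_2=\CC/\Z[i]$. Let $\tau\in A$ have order 4 and $\theta\in C_1$ have order 2. The map $\sigma(x,y,z)=(x+\tau,-y,iz)$ generates a free action on $X=(A\times C_1\times C_2)/\langle(2\tau,\theta,0)\rangle$, and $X$ is the canonical cover of the quotient threefold. Here $\NS(X)^-=0$, and $\tau^\perp\simeq\Z/4\Z$ is generated by $\alpha=\phi_{[0]}(\tau)$. As $\alpha$ annihilates $2\tau$, it is the pullback of a 4-torsion bundle on $X/B=A/\langle2\tau\rangle$, so $\nu=0$. We have $\partial(c)=(0,\deg(c|_A)\alpha)$. The degree is even, because the pullback of a line bundle to $A\times C_1\times C_2$ is invariant under translation by $(2\tau,\theta,0)$. It equals 2 for the divisor $B$. Hence $\Ker\pb\simeq\Z/2\Z$.
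\item Let $X=A\times B_1\times B_2$ be a product of pairwise non isogenous elliptic curves. Let $A[2]$ act by translations on $A$, and through two distinct nontrivial sign characters on $B_1$ and $B_2$. The quotient $Y$ has irregularity 1, and $\pi$ is pulled back from its Albanese variety. The projection to the type 1 surface $S=(A\times B_1)/A[2]$ has a section, so $\Br(S)\simeq(\Z/2\Z)^2$ embeds in $\Br(Y)$. By Example \ref{ex:covers}(c) this subgroup dies on $X$.
\item The assumption on Picard numbers cannot be weakened to $\Hom(A,B)=0$. Let $C$ be the elliptic curve with an automorphism $\rho$ of order 3, let $B=C\times C$ with $\lambda=(\rho,\rho^2)$, and let $X=A\times B$ with $A$ an elliptic curve not isogenous to $C$. Then $\NS(B)=\Z^2\oplus\Z[\rho]$, with nontrivial action on the last summand. By Corollary \ref{cor:product}, $\Ker\pb\simeq\Z/3\Z$.
\end{enumerate}
\end{ex}

\subsection{The image}
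For a prime $\ell\nmid n$, including $\ell=p$, restriction and corestriction show that $\pb$ identifies the $\ell$-primary parts of $\Br(Y)$ and $\Br(X)^\Sigma$. The next statement treats all primes $\ell\neq p$, so it completes the description of the image when $p\nmid n$.

Let $\Lambda=T_\ell X$, and identify $D=\Q_\ell/\Z_\ell$ with the group of $\ell$-power roots of unity. By the Kummer sequence, the $\ell$-primary part of $\Br(X)$ is the quotient of $H^2(X,D)=\Hom(\wedge^2\Lambda,D)$ by $\NS(X)\otimes D$. So every alternating form $\xi\colon\Lambda\times\Lambda\to\Q_\ell$ defines a class $[\xi]\in\Br(X)$. This class vanishes exactly when $\xi$ is the sum of a $\Z_\ell$-valued form and an element of $\NS(X)\otimes\Q_\ell$. Choose $\tau_i\in A$ with $\tau_0=\tau$ and $\ell\tau_{i+1}=\tau_i$, and put $t=(n\tau_i)_i\in\Lambda$.

\begin{thm}\label{thm:image}
The $\ell$-primary part of the image of $\pb$ consists of the classes $[\xi]$ of those forms $\xi$ for which there is a locally constant function $\chi\colon\Lambda\to D$ satisfying, modulo $\Z_\ell$ and for all $x,y\in\Lambda$,
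\begin{gather*}
\chi(x+y)-\chi(x)-\chi(y)=\tfrac12\bigl(\xi(\lambda x,\lambda y)-\xi(x,y)\bigr),\\
\chi(t)=0,\qquad\sum_{j=0}^{n-1}\chi(\lambda^jx)=\xi(t,x).
\end{gather*}
\end{thm}
\begin{proof}
By the Kummer sequence on $Y$, we have to find the image of $H^2(Y,D)\to H^2(X,D)$. The covers $\pi\circ\ell^i\colon X\to Y$ form a Galois tower. Its group $\Gamma$ is generated by $\Lambda$ and by the element $s$ given by the maps $x\mapsto\lambda x+\tau_i$, with relations $sxs^{-1}=\lambda x$ and $s^n=t$. Since $H^*(\Lambda,D)=H^*(X,D)$, comparing the Hochschild--Serre sequences for $\Sigma$ gives $H^2(\Gamma,D)=H^2(Y,D)$.

The class of $\xi$ in $H^2(\Lambda,D)$ is that of the central extension with commutator $\xi$, namely $\tilde\Lambda=D\times\Lambda$ with
\[
(a,x)(b,y)=(a+b+\tfrac12\xi(x,y),\,x+y).
\]
It is the restriction of a central extension of $\Gamma$ exactly when $\lambda$ lifts to a continuous automorphism $\tilde\lambda$ of $\tilde\Lambda$ which fixes $D$ and $\tilde t=(0,t)$, and whose $n$-th power is conjugation by $\tilde t$. Indeed, given an extension of $\Gamma$ we conjugate by a lift of $s$. Given $\tilde\lambda$, we adjoin an element $\tilde s$ acting as $\tilde\lambda$ with $\tilde s^{\,n}=\tilde t$.

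Write $\tilde\lambda(a,x)=(a+\chi(x),\lambda x)$. The first identity in the statement says that $\tilde\lambda$ is a homomorphism, and the second that it fixes $\tilde t$. The third says that $\tilde\lambda^n$ is conjugation by $\tilde t$, which is the map $(a,x)\mapsto(a+\xi(t,x),x)$.
\end{proof}

\subsection{Quotients of prime degree with trivial Brauer map}
We finally prove Theorem \ref{thm:C}. So let $k=\CC$, let $n=\ell$ be prime, and let $\dim Y\geq3$.

If $h^{2,0}(Y)>0$, then $\Br(Y)$ contains $\Q/\Z$, while $\Ker\pb$ is killed by $\ell$. So $\pb\neq0$. On the other hand, $h^{2,0}(Y)=0$ means that no two eigenvalues of $\lambda$ on $T_0X$, counted with multiplicity, have product $1$. This holds under conditions (i) and (ii), since $-1$ is then not a square modulo $\ell$. We may therefore \emph{assume from now on that $h^{2,0}(Y)=0$}.

Then $\dim A=1$, and $\ell$ is odd because $\dim B\geq2$. The lattice $H_1(B,\Z)$ is a projective module, of rank $r\geq1$ say, over the cyclotomic ring $\Z[\lambda]\subset\End(B)$. Exactly one member of each conjugate pair of primitive $\ell$-th roots of unity is an eigenvalue on $T_0B$.

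\begin{lemma}\label{lem:prime}
If $A\cap B\neq0$, then $\Br(Y)=0$. If $X=A\times B$, then $\Br(Y)\simeq(\Z/\ell\Z)^r$ and $H^1(\Sigma,\NS(B))=0$.
\end{lemma}
\begin{proof}
As $h^{2,0}(Y)=0$, we have $\Br(Y)\simeq H^3(Y,\Z)_{\mathrm{tor}}\simeq H_2(Y,\Z)_{\mathrm{tor}}$. The cover $\pi$ is pulled back from the Albanese curve, so $\pi_1(Y)\to\Sigma$ factors through surjections $\pi_1(Y)\to\Z^2\to\Z\to\Sigma$. Let $\Lambda'$ be the kernel of the map to $\Z$. Then $\pi_1(Y)=\Lambda'\rtimes\Z$, and $H_1(X,\Z)=\Lambda'\oplus\Z$ as a $\Sigma$-module. As $Y$ is aspherical, we have the Wang sequence
\[
0\longrightarrow(\wedge^2\Lambda')_\Sigma\longrightarrow H_2(Y,\Z)\longrightarrow(\Lambda')^\Sigma\longrightarrow0 .
\]
So $\Br(Y)$ is isomorphic to the torsion of $(\wedge^2\Lambda')_\Sigma$, which is $\hat H^{-1}(\Sigma,\wedge^2\Lambda')\simeq H^1(\Sigma,\wedge^2\Lambda')$.

Let $R$ be the augmentation ideal of $\Z_\ell[\Sigma]$. The $\ell$-adic completion of a $\Sigma$-lattice is a direct sum of copies of $\Z_\ell$, $R$ and $\Z_\ell[\Sigma]$ \cite{Rei}. Since $(\Lambda')^\Sigma$ has rank 1, the module $\Lambda'\otimes\Z_\ell$ is either $R^r\oplus\Z_\ell$ or $R^{r-1}\oplus\Z_\ell[\Sigma]$. The group $A\cap B$ is killed by $\ell$, so the first case occurs exactly when $H_1(X,\Z)=H_1(A,\Z)\oplus H_1(B,\Z)$, that is, when $X=A\times B$.

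Dimension shifting gives $H^1(\Sigma,R)=\Z/\ell\Z$ and $H^1(\Sigma,R\otimes R)=\hat H^{-1}(\Sigma,\Z_\ell)=0$. Tensor products with $\Z_\ell[\Sigma]$ have no higher cohomology, and exterior squares are direct summands of tensor squares because $\ell$ is odd. So $H^1(\Sigma,\wedge^2\Lambda')$ vanishes in the second case. In the first case it is $H^1(\Sigma,\wedge^2(R^r)\oplus R^r)=(\Z/\ell\Z)^r$.

Finally, $H^2(B,\Q)^\Sigma$ has no $(2,0)$-part, so it lies in $\NS(B)\otimes\Q$. Hence the lattice $H^2(B,\Z)/\NS(B)$ has no invariants, and $H^1(\Sigma,\NS(B))$ embeds in $H^1(\Sigma,H^2(B,\Z))=H^1(\Sigma,\wedge^2(R^r))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:prime} we may assume that $X=A\times B$. The first summand in Corollary \ref{cor:product} is zero because $A$ is an elliptic curve. So $\pb=0$ exactly when the kernel of
\[
\delta\colon\Hom(A,\hat B)/(1-\hat\lambda)\Hom(A,\hat B)\longrightarrow\hat B(k)^\Sigma
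\]
has order $\ell^r$.

Suppose that this holds. Then $\Hom(A,B)\neq0$, and we show that (i) and (ii) follow. By the description of the eigenvalues, the complex structure of $H_1(B,\R)$ is multiplication by an element $I\in\Q(\lambda)\otimes\R$. A nonzero homomorphism embeds $H_1(A,\Q)$ as a plane $U\subset H_1(B,\Q)$ with $U\otimes\R=(\R+\R I)x$ for any nonzero $x\in U$. Hence $U\subset\Q(\lambda)x$, and $U=Kx$ with $K=\Q(\lambda)\cap(\R+\R I)$. So $K$ is an imaginary quadratic subfield of the $\ell$-th cyclotomic field, which forces $\ell\equiv3\pmod4$ and $K=\Q(\sqrt{-\ell})$. It preserves $U$, which gives (i). It acts on $T_0B$ by scalars, which is equivalent to (ii).

It remains to prove that, under (i) and (ii), $\pb=0$ is equivalent to (iii). Write $\hat B=V/\Lambda_{\hat B}$. By (ii) the subring $\sO_K\subset\Z[\hat\lambda]$ acts on $V$ by scalars, and we use this to embed $K$ in $\CC$. Write $A=\CC/\Lambda_A$ with $\Lambda_A\subset K$, and $\tau=z/\ell$ with $z\in\Lambda_A$. Put $\mathfrak a=\sO_K\Lambda_A$ and $\mathfrak b=z\mathfrak a^{-1}\subset\sO_K$. Then
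\[
\Hom(A,\hat B)=\{y\in V\ :\ \Lambda_Ay\subset\Lambda_{\hat B}\}=\mathfrak a^{-1}\Lambda_{\hat B}.
\]
This is a projective $\Z[\hat\lambda]$-module of rank $r$. So the source of $\delta$ has order $\ell^r$, and $\pb=0$ exactly when $\delta=0$. Since $(\hat\lambda-1)\sum_jj\hat\lambda^j=\ell$, we have $\delta(y)=(\hat\lambda-1)^{-1}zy$ modulo $\Lambda_{\hat B}$. Thus $\delta=0$ exactly when $\mathfrak b\subset(\hat\lambda-1)$, that is, when $\mathfrak b$ is not prime to $\ell$.

The conductor of the multiplier ring of a lattice $\Lambda\subset K$ is $[\sO_K\Lambda:\Lambda]$. Applying this to $\Lambda_A$ and to $\Lambda_A+\Z z/\ell$, we find
\[
\frac{f_{A/\langle\tau\rangle}}{f_A}=\frac{[\mathfrak a+\sO_Kz/\ell:\mathfrak a]}{\ell}=\frac{[\ell\sO_K+\mathfrak b:\ell\sO_K]}{\ell}.
\]
This equals $\ell$ exactly when $\mathfrak b$ is prime to $\ell$, which completes the proof.
\end{proof}

\begin{ex}
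Let $\ell\equiv3\pmod4$ and $K=\Q(\sqrt{-\ell})$. Let $B_0$ be the abelian variety with lattice $\Z[\zeta]$ whose CM type is the set of squares modulo $\ell$. Take $B=B_0^r$, $\lambda=\zeta$, $A=\CC/\sO_K$ and $\tau=1/\sqrt{-\ell}$. Both conductors in (iii) equal 1. So for every $r\geq1$ we obtain a variety of dimension $1+r(\ell-1)/2$ whose Brauer group $(\Z/\ell\Z)^r$ dies on $X$. For $\ell=3$ and $r=1$ it is a bielliptic surface of type 5, and Theorem \ref{thm:conductor} applies in place of Theorem \ref{thm:C}.
\end{ex}

\end{document}
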